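\documentclass[10pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditions}[theorem]{Conditions}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\renewcommand{\H}{\mathcal H}
\newcommand{\wh}{\widehat}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\noop}[1]{\big\|#1\big\|_{\rm op}}

\begin{document}

\title{The $C^*$-algebras of two-step nilpotent Lie groups:\\ a short proof}
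\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"unther and Ludwig described the $C^*$-algebra of a connected two-step nilpotent Lie group as an algebra of operator fields with norm controlled dual limits. A short proof of their theorem is given, for the same stratification, the same realizations and the same explicit control maps. One exact identity reduces all the operator norm estimates to dominated convergence on the group.
\end{abstract}

\section{Introduction}

Let $G$ be a connected, simply connected, two-step nilpotent Lie group. (Simple connectedness is removed in Remark \ref{quot}.) Once a representation $\pi_\gamma$ has been chosen in each class $\gamma\in\wh G$, the Fourier transform
$$\F(a)(\gamma):=\pi_\gamma(a),\qquad a\in C^*(G),$$
embeds $C^*(G)$ isometrically into the $C^*$-algebra $l^\infty(\wh G)$ of bounded operator fields. The problem is to determine its image.

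This was done for the Heisenberg and thread-like groups by Ludwig and Turowska \cite{LT}, for nilpotent groups of dimension at most $5$ by Ludwig and Regeiba \cite{LR}, and for all two-step groups by G\"unther and Ludwig \cite{GL}. The answer rests on the following conditions from \cite{LR}, known as the property of \emph{norm controlled dual limits}.

\begin{conditions}\label{cond}~
\begin{enumerate}
\item There are closed sets $S_0\subset\dots\subset S_r=\wh G$, with $S_0$ the set of characters, such that each stratum $\Gamma_i:=S_i\setminus S_{i-1}$ is Hausdorff (here $S_{-1}:=\emptyset$). All $\pi_\gamma$ with $\gamma\in\Gamma_i$ act on one Hilbert space $\H_i$.
\item $C^*(G)$ is separable, and $\pi_\gamma(C^*(G))=\K(\H_i)$ for $\gamma\in\Gamma_i$.
\item
\begin{enumerate}
\item Each field $\F(a)$ is norm continuous on each $\Gamma_i$.
\item Each converging sequence in $\Gamma_i$ with limit set in $S_{i-1}$ has a properly converging subsequence $(\gamma_k)_k$ for which there are uniformly bounded involutive linear maps $\tilde\nu_k:CB(S_{i-1})\to\B(\H_i)$ with
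$$\lim_{k\to\infty}\noop{\F(a)(\gamma_k)-\tilde\nu_k\big(\F(a)_{|S_{i-1}}\big)}=0\qquad\forall\,a\in C^*(G).$$
\end{enumerate}
\end{enumerate}
\end{conditions}

Here $CB(S_{i-1})$ consists of the bounded fields over $S_{i-1}$ that are norm continuous on each stratum, with the supremum norm. A converging sequence \emph{converges properly} if passing to a subsequence never changes its set of limits. A sequence \emph{goes to infinity} if it has no converging subsequence.

In \cite{GL}, Condition 3(b) is verified in three separate cases. In the two degenerate ones, the kernel of the difference is split into five, respectively six, terms, each needing its own estimate. Belti\c t\u a, Belti\c t\u a and Ludwig \cite{BBL} later obtained norm controlled dual limits for all simply connected nilpotent groups. They use canonical coordinates on coadjoint orbits, Busby invariants, the Choi--Effros lifting theorem and Arveson's extension theorem. Their control maps come from these existence theorems, so that approach does not yield the explicit maps of \cite{GL}.

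The proof below is confined to step two. It needs no case distinction, no kernel estimate and no lifting theorem. Its core is that the explicit maps satisfy, for $f\in C_c(G)$, an exact identity
\begin{equation}\label{key}
\tilde\nu_k\big(\F(f)_{|S_{i-1}}\big)=\int_G f(g)\,u_k(g)\,\pi_{\gamma_k}(A_kg)\,dg,
\end{equation}
where the $A_k$ are linear maps of the Lie algebra tending to the identity and the $u_k$ are scalar functions tending to $1$. After a substitution, Condition 3(b) is then a matter of dominated convergence. The same substitution gives Condition 3(a). The description of $\F(C^*(G))$ is Theorem \ref{main}.

Several ingredients are borrowed. The stratification is that of \cite{GL}, based on an algorithm of Ludwig and Zahir \cite{LZ}. The maps $\tilde\nu_k$ are those of \cite{LT,GL}, and they are anti-Wick (Berezin) quantizations. Comparing anti-Wick and Weyl quantization on the Fourier transform side is a classical device; see \cite{Fo}, \cite[Chapter II]{La} and \cite{MPR}. What is added here is its combination with the substitution $A_k$, which absorbs both the moving bases and the directions that do not degenerate. The final induction is a shortened form of the one in \cite[Theorem 3.5]{LR}. No result of \cite{GL,LT,LR,BBL} is assumed. The results quoted are the textbook facts stated in Section \ref{pre}.

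\section{Preliminaries}\label{pre}

\subsection{Two-step nilpotent Lie groups and the orbit method}

The group $G$ is identified with its Lie algebra $\g$, with product $g\cdot h=g+h+\frac12[g,h]$ and Lebesgue measure as Haar measure. For $\ell\in\g^*$ put
$$\chi_\ell(g):=e^{-2\pi i\ell(g)},\qquad B_\ell(g,h):=\ell([g,h]),$$
and let $\g(\ell)\supset[\g,\g]$ be the radical of $B_\ell$. The coadjoint orbit of $\ell$ is
$$O_\ell=\{\ell+B_\ell(V,\cdot)\mid V\in\g\}=\ell+\g(\ell)^\perp,$$
and $B_\ell$ is constant along it. If $B_\ell$ has rank $2d$, the polarizations at $\ell$ are the isotropic subspaces $\p$ of codimension $d$.

By the theorems of Kirillov and Brown \cite{CG,Br}, the class $\kappa(\ell):=[\ind_\p^G\chi_\ell]$ does not depend on $\p$, and $\kappa$ induces a homeomorphism $\g^*/G\to\wh G$. Thus $\kappa$ is continuous and open, $\wh G$ is second countable, and
\begin{equation}\label{lift}
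\gamma_k\to\kappa(\ell)\iff\text{there are }\ell_k\in\kappa^{-1}(\gamma_k)\text{ with }\ell_k\to\ell.
\end{equation}
Condition 2 is a standard property of all connected nilpotent Lie groups \cite[Section 4.2]{CG}.

Three facts about an arbitrary $C^*$-algebra $A$ will also be used.
\begin{itemize}
\item[(C1)] For $a\in A$ and $\varepsilon>0$, the set $\{\pi\in\wh A\mid\|\pi(a)\|\ge\varepsilon\}$ is quasi-compact \cite[3.3.7]{Di}.
\item[(C2)] If $S'\subset S$ are closed in $\wh A$ and $I'\supset I$ are the ideals of elements vanishing on them, then restriction of representations identifies $S\setminus S'$ with the spectrum of $I'/I$ \cite[3.2]{Di}.
\item[(C3)] (Dauns--Hofmann) For $a\in A$ and $h\in C_b(\wh A)$ there is $a'\in A$ with $\pi(a')=h(\pi)\pi(a)$ for all $\pi\in\wh A$ \cite[Theorem A.34]{RW}.
\end{itemize}

\subsection{Weyl operators}

On $\R^{2d}$ let $\omega((x,y),(x',y')):=x\cdot y'-x'\cdot y$, and define unitaries on $L^2(\R^d)$ by
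$$W(x,y)\xi(t):=e^{2\pi i(t-x/2)\cdot y}\,\xi(t-x).$$
The letters $\omega$ and $W$ are used in every dimension, with $L^2(\R^0)=\C$. One has
\begin{equation}\label{ccr}
W(v)W(w)=e^{-2\pi i\omega(v,w)}W(w)W(v).
\end{equation}
By the Stone--von Neumann theorem, for each linear symplectic map $\sigma$ there is a unitary $U$ with $UW(v)U^*=W(\sigma v)$ for all $v$. Plancherel's theorem gives Moyal's identity
\begin{equation}\label{moyal}
\int_{\R^{2d}}\langle\xi,W(w)\eta'\rangle\langle W(w)\eta,\xi'\rangle\,dw=\langle\xi,\xi'\rangle\langle\eta,\eta'\rangle .
\end{equation}
For both, see \cite[Chapter 1]{Fo}.

Let $P_\eta$ denote the projection onto a unit vector $\eta\in L^2(\R^e)$. For a separable Hilbert space $\H$ and a bounded weakly continuous function $\psi:\R^{2e}\to\B(\H)$, consider the weak integral
$$\Op_\eta(\psi):=\int_{\R^{2e}}\psi(w)\otimes P_{W(w)\eta}\,dw .$$

\begin{lemma}\label{aw}
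The map $\Op_\eta$ is a well defined involutive linear contraction. For $v\in\R^{2e}$ and $T\in\B(\H)$,
$$\Op_\eta\big(e^{-2\pi i\omega(v,\cdot)}\,T\big)=\langle\eta,W(v)\eta\rangle\;T\otimes W(v).$$
\end{lemma}

\begin{proof}
By \eqref{moyal}, the formula $V(\zeta\otimes\xi)(w):=\langle\xi,W(w)\eta\rangle\zeta$ defines an isometry of $\H\otimes L^2(\R^e)$ into $L^2(\R^{2e},\H)$. One has $\Op_\eta(\psi)=V^*M_\psi V$, where $M_\psi$ is multiplication by $\psi$. This proves the first claim. By \eqref{ccr},
$$e^{-2\pi i\omega(v,w)}\langle\xi,W(w)\eta\rangle=\langle W(v)\xi,W(w)W(v)\eta\rangle .$$
Multiplying by $\langle W(w)\eta,\xi'\rangle$ and applying \eqref{moyal} gives the second.
\end{proof}

\subsection{Induced representations}

\begin{definition}
Let $B_\ell$ have rank $2d$. A \emph{frame} of $\ell$ is a linear map $\Phi:\g\to\R^{2d}$ with $\Phi^*\omega=B_\ell$, that is, $\omega(\Phi g,\Phi h)=B_\ell(g,h)$ for all $g,h$. For a frame $\Phi$, put
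$$\pi_{\ell,\Phi}(g):=\chi_\ell(g)\,W(\Phi g).$$
\end{definition}

A frame is necessarily onto, with kernel $\g(\ell)$. Hence the functionals $\omega(\Phi\,\cdot,w)$ run through $\g(\ell)^\perp$, and \eqref{ccr} gives
\begin{equation}\label{shift}
W(w)^*\,\pi_{\ell,\Phi}\,W(w)=\pi_{\ell+\omega(\Phi\,\cdot,w),\,\Phi}.
\end{equation}

Let $\p$ be a polarization at $\ell$, and identify a complement $\s$ of $\p$ with $\R^d$ by a basis $X_1,\dots,X_d$. Write $g=S+Y$ with $S\in\s$ and $Y\in\p$. For $R\in\s$,
$$g^{-1}\cdot R=(R-S)\cdot\big(-Y+[R-\tfrac12S,\,Y+\tfrac12S]\big).$$
So $\ind_\p^G\chi_\ell$, realized on $L^2(\s)=L^2(\R^d)$, is $g\mapsto\chi_\ell(Y)W(\Psi g)$, where
\begin{equation}\label{indframe}
\Psi(S+Y):=\Big(S,\ \big(B_\ell(X_j,\,Y+\tfrac12S)\big)_{j=1}^d\Big).
\end{equation}
This map is a frame, because $\p$ is isotropic and therefore
$$B_\ell(S,Y'+\tfrac12S')-B_\ell(S',Y+\tfrac12S)=B_\ell(S+Y,S'+Y').$$
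Thus $\ind_\p^G\chi_\ell=\pi_{\ell',\Psi}$, where $\ell'\in O_\ell$ equals $\ell$ on $\p$ and $0$ on $\s$. Two frames of $\ell$ differ by a symplectic map. By \eqref{shift} and the Stone--von Neumann theorem, it follows that \emph{$\pi_{\ell,\Phi}$ is a representation in the class $\kappa(\ell)$ for every frame $\Phi$ of $\ell$.}

\subsection{A linear substitution}

Let $Q_k\to Q$ be linear maps $\g\to\R^N$, and suppose that $Q$ has a right inverse $R$. For large $k$, the maps $A_k:=\Id+R(Q_kR)^{-1}(Q-Q_k)$ are defined and satisfy
\begin{equation}\label{Ak}
Q_kA_k=Q,\qquad A_k\to\Id .
\end{equation}
The next lemma is the only asymptotic estimate needed.

\begin{lemma}\label{L1}
Let $\pi_k$ be unitary representations of $G$ and $T_k:C^*(G)\to\B(\H_{\pi_k})$ linear contractions. Suppose that, for large $k$,
$$T_k(f)=\int_Gf(g)\,u_k(g)\,\pi_k(A_kg)\,dg\qquad\forall\,f\in C_c(G),$$
with linear maps $A_k\to\Id$ and continuous functions $u_k$ such that $|u_k|\le1$ and $u_k\to1$ pointwise. Then $\noop{\pi_k(a)-T_k(a)}\to0$ for all $a\in C^*(G)$.
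\end{lemma}

\begin{proof}
Substituting $A_kg$ for $g$ in the integral defining $\pi_k(f)$ gives, for large $k$,
\begin{equation}\label{bound}
\noop{\pi_k(f)-T_k(f)}\le\int_G\Big|\,|\det A_k|\,f(A_kg)-u_k(g)f(g)\Big|\,dg .
\end{equation}
The integrands are uniformly bounded, are supported in a fixed compact set, and tend to $0$ pointwise. This settles $f\in C_c(G)$. The general case follows by density, as $\|\pi_k-T_k\|\le2$.
\end{proof}

\section{Conditions 1, 2 and 3(a)}\label{strata}

Fix a basis $H_1,\dots,H_n$ of $\g$ whose last vectors span $[\g,\g]$. Given $\ell$, start from $\g^0:=\g$ and $H_p^0:=H_p$. Suppose that $\g^{s-1}$ and its basis $(H_p^{s-1})_{p\ne k_1,\dots,k_{s-1}}$ have been constructed and that $\g^{s-1}$ is not isotropic for $B_\ell$. Let $(j_s,k_s)$ be the lexicographically largest pair with $B_\ell(H_{k_s}^{s-1},H_{j_s}^{s-1})\ne0$, and put
$$X_s:=H_{k_s}^{s-1},\qquad Y_s:=H_{j_s}^{s-1},\qquad
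H_p^s:=H_p^{s-1}-\frac{B_\ell(H_p^{s-1},Y_s)}{B_\ell(X_s,Y_s)}\,X_s\quad(p\ne k_1,\dots,k_s).$$
The $H_p^s$ form a basis of $\g^s:=\{V\in\g^{s-1}\mid B_\ell(V,Y_s)=0\}$. After $d$ steps, say, the process stops at an isotropic subspace $\p_\ell:=\g^d$, and $X_1,\dots,X_d$ span a complement of it. The \emph{type} of $\ell$ is
$$\tau(\ell):=(d;j_1,k_1,\dots,j_d,k_d).$$
Types are ordered lexicographically. A type is the pair $(J,K)$ of \cite{GL}, taken with the enumeration used there to order the strata. The whole construction depends only on $B_\ell$.

\begin{lemma}\label{type}~
\begin{enumerate}
\item $B_\ell$ has rank $2d$, $\p_\ell$ is a polarization, and $E:=\spn\{H_{j_s},H_{k_s}\mid s\le d\}$ is a complement of $\g(\ell)$ containing the $X_s$.
\item A limit of functionals of type $\tau$ has type at most $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $t>s$, the vectors $X_t,Y_t$ lie in $\g^s$, so $B_\ell(X_t,Y_s)=B_\ell(Y_t,Y_s)=0$. Also $B_\ell(X_s,Y_s)\neq0$. Hence the matrix of $B_\ell$ on the $2d$ vectors $X_s,Y_s$ is invertible. The rank of $B_\ell$ cannot exceed $2d$, since $\p_\ell$ is isotropic of codimension $d$. So these vectors span a complement of $\g(\ell)$. They lie in $E$, because $H_p^s-H_p\in\spn\{H_{k_1},\dots,H_{k_s}\}$, and $\dim E\le2d$.

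2. Let $\ell'$ tend to $\ell$ through functionals of type $\tau$. The rank cannot increase in the limit, and if it drops there is nothing to prove. Otherwise, suppose that the first $s-1$ pairs of $\tau(\ell)$ and $\tau$ agree. Then $H_p^{s-1}(\ell')\to H_p^{s-1}(\ell)$. The non-zero matrix entry selected for $\ell$ at step $s$ is therefore eventually non-zero for $\ell'$. So the $s$-th pair of $\tau(\ell)$ is at most that of $\tau$.
\end{proof}

Let $\tau_0<\dots<\tau_r$ be the types that occur, and put
$$\Gamma_i:=\{\kappa(\ell)\mid\tau(\ell)=\tau_i\},\qquad S_i:=\Gamma_0\cup\dots\cup\Gamma_i .$$
By Lemma \ref{type}, the orbit of $\gamma\in\Gamma_i$ contains exactly one functional $\ell_\gamma$ vanishing on $E$. Let $\Psi_\gamma$ be the frame \eqref{indframe} given by $\p_{\ell_\gamma}$ and $X_1,\dots,X_d$. As in \cite{GL}, the class $\gamma$ is realized by
$$\pi_\gamma:=\ind_{\p_{\ell_\gamma}}^G\chi_{\ell_\gamma}=\pi_{\ell_\gamma,\Psi_\gamma}\qquad\text{on }\H_i:=L^2(\R^d).$$

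\begin{proposition}\label{123}
Conditions 1, 2 and 3(a) hold, and $\gamma\mapsto\ell_\gamma$ is a homeomorphism of $\Gamma_i$ onto a subset of $\g^*$.
\end{proposition}

\begin{proof}
Condition 2 was recalled above. The sets $S_i$ are closed by Lemma \ref{type} and \eqref{lift}. The stratum $\Gamma_0$ is given by $B_\ell=0$, so it is the set of characters.

Let $\gamma_k\to\gamma$ in $\Gamma_i$, and choose $\ell_k\in\kappa^{-1}(\gamma_k)$ tending to $\ell_\gamma$. Then $\ell_{\gamma_k}=\ell_k-B_{\ell_k}(V_k,\cdot)$, where $V_k\in E$ solves $B_{\ell_k}(V_k,\cdot)_{|E}=\ell_{k|E}$. Since $B_{\ell_\gamma}$ is non-degenerate on $E$ and $\ell_{k|E}\to0$, one gets $V_k\to0$ and $\ell_{\gamma_k}\to\ell_\gamma$. So $\gamma\mapsto\ell_\gamma$ is continuous, with continuous inverse $\kappa$. In particular $\Gamma_i$ is metrizable.

For a fixed type, the vectors $H_p^s$ depend continuously on $\ell$. Hence $\Psi_{\gamma_k}\to\Psi_\gamma$, and \eqref{Ak} provides $A_k\to\Id$ with $\Psi_{\gamma_k}A_k=\Psi_\gamma$. Then
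$$\pi_\gamma(g)=\chi_{\ell_\gamma}(g)\,\overline{\chi_{\ell_{\gamma_k}}(A_kg)}\;\pi_{\gamma_k}(A_kg),$$
and Lemma \ref{L1} with $T_k=\pi_\gamma$ gives Condition 3(a).
\end{proof}

\section{Condition 3(b)}

\subsection{Adapted frames}

\begin{definition}\label{adapted}
Let $(\gamma_k)_k$ be a sequence in $\Gamma_i$, with orbits $O_k$ of dimension $2d$. \emph{Adapted frames} for it consist of a splitting $d=m+e$, functionals $\ell_k\in O_k$, linear maps $\Phi_k:\g\to\R^{2m}$ and $x_k,y_k:\g\to\R^e$, and invertible real diagonal $e\times e$ matrices $b_k$, such that
\begin{enumerate}
\item $B_{\ell_k}=\Phi_k^*\omega+(x_k,b_ky_k)^*\omega$;
\item $\ell_k\to\ell$ for some $\ell\in\g^*$, and $b_k\to0$;
\item $Q_k:=(\Phi_k,x_k,y_k)$ converges to a surjection $Q=(\Phi,x,y):\g\to\R^{2d}$.
\end{enumerate}
For $q=(\alpha,\beta)\in\R^{2e}$, write $\ell^q:=\ell+\alpha\cdot x+\beta\cdot y$ and $\gamma(q):=\kappa(\ell^q)$.
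\end{definition}

\begin{lemma}\label{exist}~
\begin{enumerate}
\item A sequence in $\Gamma_i$ that converges to $\kappa(\ell)$ has a subsequence with adapted frames such that $\ell_k\to\ell$.
\item A sequence with adapted frames converges properly, with limit set $L=\{\gamma(q)\mid q\in\R^{2e}\}$. The map $\Phi$ is a frame of every $\ell^q$. In particular, $L$ lies in the stratum of $\kappa(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $\ell_k\to\ell$ by \eqref{lift}, and fix a scalar product on $\g^*$. The normal form of a real skew-symmetric matrix gives
$$B_{\ell_k}=\sum_{j=1}^db_k^j\;x_k^j\wedge y_k^j,\qquad b_k^1\ge\dots\ge b_k^d>0,$$
with orthonormal functionals $x_k^1,y_k^1,\dots,x_k^d,y_k^d$. These data are bounded, so they all converge along a subsequence. Let $m$ be the number of indices $j$ with $\lim_kb_k^j>0$. Take
$$\Phi_k:=(x_k^j,b_k^jy_k^j)_{j\le m},\quad x_k:=(x_k^j)_{j>m},\quad y_k:=(y_k^j)_{j>m},\quad b_k:=\operatorname{diag}(b_k^j)_{j>m}.$$
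The components of $Q$ are orthogonal and non-zero, so $Q$ is onto.

2. Passing to the limit gives $B_\ell=\Phi^*\omega$. Since $\ker Q_k=\g(\ell_k)\supset[\g,\g]$, the maps $x$ and $y$ vanish on $[\g,\g]$. Hence $B_{\ell^q}=B_\ell$. The orbit $O_k$ is $\ell_k$ plus the span of the components of $Q_k$, and these components have linearly independent limits. So, along any subsequence, the limits of points $\ell_k'\in O_k$ form the affine space $\ell+(\ker Q)^\perp$. This space is the union of the orbits of the $\ell^q$, and \eqref{lift} completes the proof.
\end{proof}

\subsection{Definition of the $\tilde\nu_k$'s}\label{nu}

Let $(\gamma_k)_k\subset\Gamma_i$ have adapted frames and limit set $L\subset S_{i-1}$. By Definition \ref{adapted}, the representation
\begin{equation}\label{pik}
\pi_k(g):=\chi_{\ell_k}(g)\;W(\Phi_kg)\otimes W\big(x_k(g),b_ky_k(g)\big)
\end{equation}
on $L^2(\R^m)\otimes L^2(\R^e)$ belongs to $\gamma_k$. Choose unitaries $F_k$ with $F_k^*\pi_kF_k=\pi_{\gamma_k}$.

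The frame $\Psi:=\Psi_{\gamma(q)}$ depends only on $B_\ell$, and so not on $q$. By Proposition \ref{123}, $\ell^q-\ell_{\gamma(q)}=\omega(\Psi\,\cdot,z(q))$ with $z(q)\in\R^{2m}$ continuous in $q$. Take a unitary $U$ with $UW(\Psi\,\cdot)U^*=W(\Phi\,\cdot)$. By \eqref{shift}, the strongly continuous family $U_q:=UW(z(q))^*$ satisfies $U_q\pi_{\gamma(q)}U_q^*=\pi_{\ell^q,\Phi}$. Each $\varphi\in CB(S_{i-1})$ thus gives a bounded weakly continuous function
$$\varphi^\flat(q):=U_q\,\varphi(\gamma(q))\,U_q^* .$$

Finally, fix a unit vector $\eta\in L^2(\R^e)$ and put
$$\eta_k(t):=|\det b_k|^{1/4}\,\eta\big(|b_k|^{1/2}t\big),\qquad w_k(\alpha,\beta):=(-b_k^{-1}\beta,\alpha).$$
Define
\begin{equation}\label{defnu}
\tilde\nu_k(\varphi):=F_k^*\bigg(\int_{\R^{2e}}\varphi^\flat(q)\otimes P_{W(w_k(q))\eta_k}\,\frac{dq}{|\det b_k|}\bigg)F_k
=F_k^*\,\Op_{\eta_k}\big(\varphi^\flat\circ w_k^{-1}\big)\,F_k .
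\end{equation}
By Lemma \ref{aw}, $\tilde\nu_k:CB(S_{i-1})\to\B(\H_i)$ is an involutive linear contraction. It uses only the values of $\varphi$ on $L$.

\begin{remark}
Formula \eqref{defnu} contains the maps of \cite[Section 4]{GL}. The second and third cases there are $m=0$ and $0<m<d$. In the notation of that paper, $x_k^j$ and $y_k^j$ are the coordinates along $X_j^k$ and $Y_j^k$, $b_k^j=\lambda_kc_j^k$, and $\eta=\eta_{m+1}\otimes\dots\otimes\eta_d$. Up to a scalar of modulus one, the vector $W(w_k(\alpha,\beta))\eta_k$ is then the vector called $\eta_{k,\alpha,\beta}$ or $\ddot\eta_{k,\alpha,\beta}$ there. The first case is $e=0$, with $\Phi_k$ the frames \eqref{indframe} of a converging sequence of polarizations and complementary bases. In that case \eqref{defnu} is a unitary conjugate of the value of $\varphi$ at the unique limit.
\end{remark}

\subsection{The convergence}

\begin{theorem}\label{conv}
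For any choice of the data in Section \ref{nu} and every $a\in C^*(G)$,
$$\lim_{k\to\infty}\noop{\pi_{\gamma_k}(a)-\tilde\nu_k\big(\F(a)_{|S_{i-1}}\big)}=0 .$$
Together with Lemma \ref{exist}, this gives Condition 3(b).
\end{theorem}

\begin{proof}
Put $v_k(g):=(x(g),b_ky(g))$, so that $\omega\big(v_k(g),w_k(\alpha,\beta)\big)=\alpha\cdot x(g)+\beta\cdot y(g)$. For $f\in C_c(G)$ and $\varphi:=\F(f)_{|S_{i-1}}$, it follows that
$$\varphi^\flat(q)=\pi_{\ell^q,\Phi}(f)=\int_Gf(g)\,e^{-2\pi i\omega(v_k(g),w_k(q))}\,\pi_{\ell,\Phi}(g)\,dg .$$
Apply Lemma \ref{aw} under the integral sign. Fubini's theorem allows this, because the coefficients of $W$ are square integrable by \eqref{moyal}. The result is
$$F_k\,\tilde\nu_k(\varphi)\,F_k^*=\int_Gf(g)\,c_k(g)\,\chi_\ell(g)\;W(\Phi g)\otimes W(v_k(g))\,dg,$$
where
$$c_k(g):=\big\langle\eta_k,W(v_k(g))\eta_k\big\rangle=\Big\langle\eta,\,W\big(|b_k|^{1/2}x(g),\,b_k|b_k|^{-1/2}y(g)\big)\eta\Big\rangle .$$
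Since $b_k\to0$ and $W$ is strongly continuous, $c_k\to1$ pointwise.

Now take $A_k\to\Id$ with $Q_kA_k=Q$, as in \eqref{Ak}. By \eqref{pik},
$$W(\Phi g)\otimes W(v_k(g))=\overline{\chi_{\ell_k}(A_kg)}\;\pi_k(A_kg).$$
This proves the identity \eqref{key}, with
$$u_k(g):=c_k(g)\,\chi_\ell(g)\,\overline{\chi_{\ell_k}(A_kg)} .$$
As $|u_k|\le1$ and $u_k\to1$ pointwise, Lemma \ref{L1} applies to $T_k(a):=\tilde\nu_k\big(\F(a)_{|S_{i-1}}\big)$.
\end{proof}

\subsection{Main result}

For each $i\ge1$ and each properly converging sequence in $\Gamma_i$ with limit set in $S_{i-1}$, fix a subsequence with adapted frames and maps $\tilde\nu_k$ as in \eqref{defnu}. Any such choice will do.

\begin{theorem}[Main result; G\"unther--Ludwig]\label{main}
The algebra $C^*(G)$ satisfies Conditions \ref{cond}. The Fourier transform is an isomorphism of $C^*(G)$ onto the set $D$ of operator fields $\varphi$ over $\wh G$ with the following properties.
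\begin{enumerate}
\item $\varphi(\gamma)\in\K(\H_i)$ for all $i$ and all $\gamma\in\Gamma_i$.
\item $\varphi\in l^\infty(\wh G)$.
\item $\varphi$ is norm continuous on each $\Gamma_i$.
\item $\noop{\varphi(\gamma_k)}\to0$ whenever $(\gamma_k)_k$ goes to infinity.
\item For $i\ge1$ and each properly converging sequence in $\Gamma_i$ with limit set in $S_{i-1}$, one has, along the chosen subsequence $(\gamma_k)_k$,
$$\lim_{k\to\infty}\noop{\varphi(\gamma_k)-\tilde\nu_k\big(\varphi_{|S_{i-1}}\big)}=0 .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{123} and Theorem \ref{conv} give Conditions \ref{cond}. With (C1), they show that the linear space $D$ contains $\F(C^*(G))$.

Conversely, let $\varphi\in D$. Elements $a_i\in C^*(G)$ with $\F(a_i)=\varphi$ on $S_i$ will be found by induction, starting from $a_{-1}:=0$. The field $\psi:=\varphi-\F(a_{i-1})$ lies in $D$ and vanishes on $S_{i-1}$. For $\varepsilon>0$, take a sequence in
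$$C_\varepsilon:=\big\{\gamma\in\Gamma_i\mid\noop{\psi(\gamma)}\ge\varepsilon\big\}.$$
By Property 4 it has a converging subsequence, and hence, by Lemma \ref{exist}, a properly converging one. The limit set of the latter lies in $S_i$. It is not contained in $S_{i-1}$, since Property 5 would then force $\psi$ to tend to $0$ along a further subsequence. So there is a limit in $\Gamma_i$, and this limit lies in $C_\varepsilon$ by Property 3.

Thus every $C_\varepsilon$ is compact, that is, $\psi_{|\Gamma_i}\in C_0(\Gamma_i,\K(\H_i))$. Lemma \ref{app} provides $a\in C^*(G)$ with $\F(a)=0$ on $S_{i-1}$ and $\F(a)=\psi$ on $\Gamma_i$. Put $a_i:=a_{i-1}+a$. At the last step, $\varphi=\F(a_r)$.
\end{proof}

\begin{remark}\label{quot}
An arbitrary connected two-step nilpotent Lie group has the form $G/\Lambda$ with $\Lambda$ discrete and central. Its $C^*$-algebra is the quotient of $C^*(G)$ corresponding to the closed set $Z\subset\wh G$ of representations trivial on $\Lambda$. A sequence in $Z$ has its limit set in $Z$, and $\tilde\nu_k$ uses only values on the limit set. So Conditions \ref{cond} pass to the quotient, with the sets $S_i\cap Z$, and the proof of Theorem \ref{main} applies unchanged.
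\end{remark}

\section{Example: The Heisenberg groups}

Let $\g=\R^{2d}\times\R$ with $[(v,z),(v',z')]=(0,\omega(v,v'))$, and let $\ell_k(v,z):=\lambda_kz$ with $0\ne\lambda_k\to0$. One may take $m=0$, $b_k=\lambda_k\Id$, $Q_k(v,z)=v$ and $A_k=\Id$. For the Gaussian $\eta(t)=2^{d/4}e^{-\pi|t|^2}$,
$$u_k(v,z)=e^{-\pi|\lambda_k||v|^2/2}\,e^{2\pi i\lambda_kz}.$$
Inequality \eqref{bound} then gives the convergence theorem of \cite{LT} for this $\eta$, with a rate:
$$\noop{\pi_{\gamma_k}(f)-\tilde\nu_k\big(\F(f)_{|S_0}\big)}\le\pi|\lambda_k|\int|f(v,z)|\,\big(\tfrac12|v|^2+2|z|\big)\,dv\,dz\qquad\forall\,f\in C_c(G).$$

\section{Appendix}

The following standard consequence of Conditions 1, 2 and 3(a) was used in Theorem \ref{main}.

\begin{lemma}\label{app}
Every $\psi\in C_0(\Gamma_i,\K(\H_i))$ equals $\F(a)_{|\Gamma_i}$ for some $a\in C^*(G)$ with $\F(a)_{|S_{i-1}}=0$.
\end{lemma}

\begin{proof}
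The restrictions $\F(a)_{|\Gamma_i}$ of such elements form a $C^*$-subalgebra $N$ of $C_b(\Gamma_i,\K(\H_i))$. By (C2), the spectrum of $N$ is $\Gamma_i$, acting by evaluation. By (C3), $N$ is stable under multiplication by $C_b(\Gamma_i)$. Its values at any point form a non-zero closed ideal of $\K(\H_i)$, and hence all of $\K(\H_i)$.

Given $\varepsilon>0$, one can therefore cover the compact set $C$ on which $\|\psi\|\ge\varepsilon$ by finitely many open sets $\Omega_j$, with $n_j\in N$ such that $\|\psi-n_j\|<\varepsilon$ on $\Omega_j$. Since $\Gamma_i$ is metrizable, there are continuous functions $h_j\ge0$ vanishing outside $\Omega_j$, whose sum is at most $1$ everywhere and equals $1$ on $C$. Then $\sum_jh_jn_j\in N$, and at every point
$$\Big\|\psi-\sum_jh_jn_j\Big\|\le\sum_jh_j\|\psi-n_j\|+\Big(1-\sum_jh_j\Big)\|\psi\|\le\varepsilon .$$
As $N$ is closed, $\psi\in N$.
\end{proof}

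\end{document}
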